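\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Tightness for the $N$-system in the Halfin-Whitt regime\\
via a quadratic Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $N$-system has two customer types and two server pools, one dedicated to type 1 and one shared. Type 2 has preemptive priority in the shared pool, and nobody abandons. Stolyar proved that, in the Halfin-Whitt regime, the diffusion-scaled stationary distributions of this system have uniformly bounded first moments, and hence are tight.

We give a short elementary proof of this theorem. The Lyapunov function is the quadratic form $w^2+Kx_2^2$, where $w$ is the centered workload and $x_2$ is the centered number of type 2 customers. It does not depend on the scaling parameter, and its drift is estimated by considering the two signs of $w$. The same estimate yields uniform exponential moments. With one modification, it also covers systems with any number of dedicated pools.
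\end{abstract}

\section{Introduction}

This paper concerns the steady state of a many-server system in the Halfin-Whitt regime \cite{HW}, where the load is of order $n$ and the spare capacity is of order $\sqrt n$. On finite time intervals, the centered state divided by $\sqrt n$ is close to a diffusion. To carry this approximation over to the steady state, one has to know that the scaled stationary distributions are tight.

For a single pool serving several customer types, tightness was proved by Gamarnik and Stolyar \cite{GS}. For the two-pool $N$-system under static priorities, it was proved by Stolyar \cite{St}. His Lyapunov function is an integral along the fluid trajectory started at the given state. The fluid drift has five affine pieces, and the proof follows the trajectories and their switching times through these pieces in order to bound the second derivatives of the integral.

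Hmedi, Arapostathis and Pang \cite{HAP} later obtained tightness, exponential tails and exponential ergodicity for a class of networks containing the $N$-system. Their result holds for all Markov policies that minimize the number of idle servers, and the priority rule of \cite{St} is such a policy. Their Lyapunov function is a sum of two terms, each dominant on a part of the state space, with a carefully tuned tilting parameter. Further estimates are needed where the drift of the queueing process differs from that of its diffusion limit.

\subsection{Paper contributions}

We reprove the main theorem of \cite{St}, for all values of the system parameters (Theorem~\ref{th-main}). The proof is Section~\ref{sec-proof}, and its only tool is the standard Foster-Lyapunov bound, which we also prove. It works directly with the Markov chain and with one explicit quadratic form. No fluid trajectories, diffusion limits or couplings appear, and one formula for the workload drift replaces the five affine pieces. We also recover exponential moments (Corollary~\ref{cor-exp}) and treat the more general system described in \cite[Section 6]{St} (Theorem~\ref{th-gen}). What is new is the proof; we do not claim the generality of \cite{HAP}.

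The ingredients have precedents. Lyapunov functions of the workload are used in \cite{GS}, together with the observation that a large workload can coexist with idle servers only if some customer count is far from its center. Squaring the workload, and then bounding its product with the unused service, is the drift method familiar from conventional heavy traffic; see Eryilmaz and Srikant \cite{ES}. Dieker and Gao \cite{DG} prove that quadratic Lyapunov functions exist for the diffusion limits of single-pool systems without abandonment. With abandonment they use a function shaped like ours: the square of a total, plus a large multiple of a second term. Our contribution is Lemma~\ref{lem-key}, which makes such a function work for the pre-limit $N$-system, on the whole state space and uniformly in $n$.

\subsection{Layout of the paper}

Section~\ref{sec-idea} explains the choice of the Lyapunov function. The model and the results are in Section~\ref{sec-model}. Section~\ref{sec-crit} recalls the Foster-Lyapunov bound, and Section~\ref{sec-proof} proves the main theorem. Exponential moments are derived in Section~\ref{sec-exp}, and additional dedicated pools are handled in Section~\ref{sec-gen}. Section~\ref{sec-disc} contains closing comments.

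\subsection{Basic notation}

We write $\wedge$ and $\vee$ for minimum and maximum, $a^+=a\vee0$, and $\|x\|=|x_1|+|x_2|$. For a Markov chain $Y(\cdot)$ with transition rates $\nu(x,x')$, we put
$$
Af(x)=\sum_{x'}\nu(x,x')[f(x')-f(x)],
$$
and $Y(\infty)$ denotes a random state with the stationary distribution. A \emph{constant} is a positive finite number which may depend on the system parameters, but not on $n$ or on the state. The letter $C$ stands for a constant that may change from one occurrence to the next.

\section{The idea behind the Lyapunov function}
\label{sec-idea}

This section is informal, and the proofs do not rely on it. Let $x_1,x_2$ be the centered and scaled customer counts. Weight each customer by its mean service time in the shared pool, and call the resulting linear combination $w$. The drift of $w$ does not depend on how the busy servers of that pool are divided between the types. It equals a negative constant, plus the capacity of the idle servers.

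Up to an error of order $1+|x_2|$, the scaled number of idle servers is $(-w)^+$. Hence $w$ is pushed toward $0$, from either side, once $|w|$ exceeds a multiple of $1+|x_2|$. In the remaining states, the drift of $w^2$ is at most of order $1+x_2^2$. Type 2 on its own is an underloaded many-server queue, so $x_2^2$ has a negative drift of order $x_2^2$, and a large multiple of it pays for this error.

When type 2 fills the shared pool, the negative drift of $x_2^2$ is only of order $\sqrt n\,|x_2|$. But the scaled number of idle servers is never more than of order $\sqrt n$, so the error is capped in the same way.

\section{The $N$-system and the main result}
\label{sec-model}

Fix positive parameters $b,\psi_{11},\psi_{12},\psi_{22},\mu_{11},\mu_{12},\mu_{22}$, and let
\begin{equation}\label{eq-lambda}
\lambda_1=\psi_{11}\mu_{11}+\psi_{12}\mu_{12},\qquad \lambda_2=\psi_{22}\mu_{22}.
\end{equation}
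In the system with index $n\ge1$, the two types arrive in independent Poisson streams of rates $\lambda_1n$ and $\lambda_2n$. The pool sizes are
\begin{equation}\label{eq-B}
B_1=\psi_{11}n,\qquad B_2=(\psi_{12}+\psi_{22})n+b\sqrt n.
\end{equation}
As in \cite{St}, these are taken to be integers; see Remark~\ref{rem-round}. A type $i$ customer in pool $j$ completes service at rate $\mu_{ij}$. Type 2 can use only pool 2, where it has preemptive priority. Type 1 fills pool 1 first, and then takes whatever is left of pool 2. Thus, with $X_i$ customers of type $i$ present, the numbers in service are
$$
Z_{22}=X_2\wedge B_2,\qquad Z_{11}=X_1\wedge B_1,\qquad
Z_{12}=(X_1-B_1)^+\wedge(B_2-Z_{22}).
$$
The process $(X_1,X_2)$ is an irreducible Markov chain on $\Z_+^2$. Its coordinate $X_i$ goes up by one at rate $\lambda_in$, and down by one at rate $\sum_j\mu_{ij}Z_{ij}$. We denote by $\hat X^{(n)}(\cdot)$ the same chain in the coordinates
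$$
x_1=\frac{X_1-(\psi_{11}+\psi_{12})n}{\sqrt n},\qquad
x_2=\frac{X_2-\psi_{22}n}{\sqrt n}.
$$

\begin{thm}\label{th-main}
There is a constant $C$ such that, for every $n\ge1$, the chain $\hat X^{(n)}(\cdot)$ is positive recurrent and
$$
\E\|\hat X^{(n)}(\infty)\|\le C.
$$
\end{thm}

This is the main theorem of \cite{St}, where it is stated for large $n$ and used to deduce the interchange of the steady-state and many-server limits. Our proof also gives the following bound, of the kind obtained in \cite{HAP}.

\begin{cor}\label{cor-exp}
For some constant $\gamma$, we have $\sup_n\E\exp(\gamma\|\hat X^{(n)}(\infty)\|)<\infty$.
\end{cor}

\begin{rem}\label{rem-round}
All constants below can be chosen uniformly when the parameters range over a compact subset of $(0,\infty)^7$. This takes care of rounding. If the pool sizes in \eqref{eq-B} are rounded, put $\psi_{11}'=B_1/n$, solve \eqref{eq-lambda} for $\psi_{12}'$, and solve \eqref{eq-B} for $b'$. Then \eqref{eq-lambda} and \eqref{eq-B} hold exactly for the primed parameters, which converge to the original ones. The change of centering moves $\hat X^{(n)}$ by $O(1/\sqrt n)$. So the results hold for the rounded systems for all large $n$.
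\end{rem}

\section{A moment criterion}
\label{sec-crit}

The following form of the Foster-Lyapunov criterion is standard; see, e.g., \cite{MT}.

\begin{lem}\label{lem-FL}
Let $Y(\cdot)$ be an irreducible countable Markov chain, with bounded total jump rate and finitely many possible jumps from each state. Let $F,g\ge0$ be functions such that $\{g\le a\}$ is finite for every $a$, and $AF\le c-g$ for some $c>0$. Then $Y(\cdot)$ is positive recurrent and $\E g(Y(\infty))\le c$.
\end{lem}

\begin{proof}
Fix $Y(0)=y$. Up to the time of its $k$th jump, the chain stays in a finite set, so Dynkin's formula applies to $F$ stopped at that time. Using $F\ge0$ and letting $k\to\infty$, we get
$$
\frac1t\int_0^t\E g(Y(t'))\,dt'\le c+\frac{F(y)}{t}.
$$
If the chain were not positive recurrent, the probability of each finite set would tend to $0$, and the left side would tend to infinity. Hence $Y(t)$ converges in distribution to $Y(\infty)$, and Fatou's lemma gives the bound.
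\end{proof}

\section{Proof of Theorem~\ref{th-main}}
\label{sec-proof}

Throughout, $A$ is the operator of $\hat X^{(n)}(\cdot)$, and all quantities are functions of the state $x$. Put
$$
r=\mu_{12}/\mu_{22},\qquad \beta=\mu_{12}b,\qquad \psi=\psi_{12}\wedge\psi_{22},\qquad w=x_1+rx_2.
$$

\subsection{The drifts}
\label{sec-drifts}

The centered and scaled number of type 2 customers in pool 2 is
$$
z=(Z_{22}-\psi_{22}n)/\sqrt n=x_2\wedge(\psi_{12}\sqrt n+b).
$$
By \eqref{eq-lambda}, $Ax_2=-\mu_{22}z$. We need only the following properties of $z$:
\begin{equation}\label{eq-z}
x_2z\ge0,\qquad |z|\le|x_2|,\qquad\text{and either } z=x_2 \text{ or } |z|\ge\psi\sqrt n.
\end{equation}
In particular, $|x_2|\ge\psi$ implies $|z|\ge\psi$, and therefore
\begin{equation}\label{eq-x2z}
\psi|x_2|\le\psi^2+x_2z.
\end{equation}

Type 1 has $B_1+B_2-Z_{22}$ servers at its disposal. The number of them that are idle is $(B_1+B_2-Z_{22}-X_1)^+=\sqrt n\,s^+$, where
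$$
s=b-x_1-z.
$$
Let $\sqrt n\,u$ be the sum of the type 1 service rates of these idle servers. With $m$ and $M$ the smallest and largest type 1 service rates, and since there are at most $Cn$ servers,
\begin{equation}\label{eq-u}
ms^+\le u\le Ms^+,\qquad s\le C\sqrt n.
\end{equation}
The service rate of type 1 is the capacity at its disposal minus the idle capacity:
$$
\mu_{11}B_1+\mu_{12}(B_2-Z_{22})-\sqrt n\,u=\lambda_1n+\sqrt n\,(\beta-\mu_{12}z-u).
$$
Hence $Ax_1=u-\beta+\mu_{12}z$. Adding $rAx_2=-\mu_{12}z$ gives
\begin{equation}\label{eq-Aw}
Aw=u-\beta.
\end{equation}

\subsection{The workload estimate}

\begin{lem}\label{lem-key}
There is a constant $C_1$ such that, in every state,
$$
w\,Aw\le-\beta|w|+C_1(1+x_2z).
$$
\end{lem}

\begin{proof}
Let $D=w\,Aw+\beta|w|$. It suffices to show that $D\le C(1+|x_2|)(1+|z|)$. Indeed, this product is at most $1+2|x_2|+x_2z$ by \eqref{eq-z}, and hence at most $C(1+x_2z)$ by \eqref{eq-x2z}. We may assume $D>0$. Since $w+s=b+rx_2-z$,
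\begin{equation}\label{eq-h}
|w+s|\le h,\qquad\text{where } h=b+(r+1)|x_2|.
\end{equation}

\emph{Case $w<0$.} Here $D=|w|(2\beta-u)$, so $u<2\beta$ and $s<2\beta/m$. By \eqref{eq-h}, $|w|\le h+s$. Thus $D\le2\beta(h+2\beta/m)\le C(1+|x_2|)$.

\emph{Case $w\ge0$.} Here $D=wu$, so $u>0$ and $s>0$. By \eqref{eq-h}, both $w$ and $s$ are at most $h$. If $z=x_2$, then $s\le h\le C(1+|z|)$. Otherwise $s\le C\sqrt n\le C|z|$, by \eqref{eq-u} and \eqref{eq-z}. Thus $D\le Mhs\le C(1+|x_2|)(1+|z|)$.
\end{proof}

\subsection{The Lyapunov function}
\label{sec-lyap}

Each jump changes one coordinate by $1/\sqrt n$, and the total jump rate is at most $Rn$ for a constant $R$. So, if $f$ is Lipschitz with constant $\ell$ in the norm $\|\cdot\|$, then
$$
A(f^2)=2f\,Af+\sum_{x'}\nu(x,x')[f(x')-f(x)]^2\le2f\,Af+R\ell^2.
$$
Take
$$
F=w^2+Kx_2^2,\qquad K=(C_1+1)/\mu_{22}.
$$
By Lemma~\ref{lem-key}, the identity $x_2Ax_2=-\mu_{22}x_2z$, and \eqref{eq-x2z},
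\begin{equation}\label{eq-AF1}
AF\le C-2\beta|w|-2x_2z\le C-2\beta|w|-2\psi|x_2|.
\end{equation}
Since $\|x\|\le|w|+(1+r)|x_2|$, there are constants $C_2$ and $\epsilon$ such that
\begin{equation}\label{eq-AF}
AF\le C_2-\epsilon\|x\|.
\end{equation}
Lemma~\ref{lem-FL} now gives positive recurrence and $\E\|\hat X^{(n)}(\infty)\|\le C_2/\epsilon$. This proves Theorem~\ref{th-main}. \hfill$\Box$

\section{Proof of Corollary~\ref{cor-exp}}
\label{sec-exp}

We use the usual passage from negative drift to exponential moments, as in Hajek \cite{Ha}. The function $H=\sqrt{1+F}$ is the Euclidean norm of $(1,w,\sqrt K\,x_2)$. It is therefore Lipschitz with some constant $\ell$, and $\|x\|/C\le H\le1+\ell\|x\|$. By concavity of the square root and \eqref{eq-AF},
$$
AH\le\frac{AF}{2H}\le\frac CH-3\eta,\qquad\text{where }\eta=\frac{\epsilon}{6\ell}.
$$
Choose a constant $\theta$ with $\theta\ell\le1$ and $\theta R\ell^2\le\eta$. As $e^t-1\le t+t^2$ for $|t|\le1$,
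$$
Ae^{\theta H}\le\theta e^{\theta H}(AH+\theta R\ell^2)\le\theta e^{\theta H}(C/H-2\eta).
$$
The right side is at most $-\theta\eta e^{\theta H}$ when $H\ge C/\eta$, and $1\le H<C/\eta$ otherwise. Hence $Ae^{\theta H}\le C-\theta\eta e^{\theta H}$ in all states. Lemma~\ref{lem-FL} bounds the stationary mean of $e^{\theta H}$ by a constant, and $H\ge\|x\|/C$ completes the proof. \hfill$\Box$

\section{Generalization to several dedicated pools}
\label{sec-gen}

We now turn to the system of \cite[Section 6]{St}. The shared pool is as before, with $B_2$ servers, rates $\mu_{12},\mu_{22}$, and priority for type 2. In place of pool 1, each type $i$ has a finite set $P_i$ of dedicated pools. Pool $p\in P_i$ has $\psi_pn$ servers of rate $\mu_p$. Each type fills its dedicated pools in a fixed order before it uses the shared pool. The arrival rates and the scaling are given by
$$
\lambda_i=\psi_{i2}\mu_{i2}+\sum_{p\in P_i}\psi_p\mu_p,\qquad
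x_i=\frac1{\sqrt n}\Big(X_i-\psi_{i2}n-\sum_{p\in P_i}\psi_pn\Big).
$$

\begin{thm}\label{th-gen}
For this system, the conclusions of Theorem~\ref{th-main} and Corollary~\ref{cor-exp} hold over all sufficiently large $n$.
\end{thm}

\begin{proof}
The centered and scaled number of type 2 customers in the shared pool is now
$$
z=\big(x_2\vee(-\psi_{22}\sqrt n)\big)\wedge(\psi_{12}\sqrt n+b),
$$
and it satisfies \eqref{eq-z} and \eqref{eq-x2z}. Define $s$ and $u$ as in Section~\ref{sec-drifts}, counting only the idle servers that type 1 can use. Then \eqref{eq-u} and $Ax_1=u-\beta+\mu_{12}z$ hold by the same computation. For type 2 we have $Ax_2=u'-\mu_{22}z$, where $\sqrt n\,u'\ge0$ is the idle capacity of its dedicated pools. Since $u'=0$ unless $x_2<-\psi_{22}\sqrt n$,
\begin{equation}\label{eq-x2gen}
x_2Ax_2\le-\mu_{22}x_2z.
\end{equation}

To keep $u'$ out of the workload drift, we flatten the workload for very negative $x_2$. Let $Rn$ again bound the total jump rate, and put
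$$
L=rR/\beta,\qquad \phi(t)=\int_0^t\big[1\wedge(1+y/L)^+\big]\,dy,\qquad w=x_1+r\phi(x_2).
$$
The function $\phi$ is convex and $\phi'$ is $1/L$-Lipschitz. Therefore $A\phi(x_2)=\phi'(x_2)Ax_2+\delta$, with $0\le\delta\le R/(2L)$. Assume $\psi_{22}\sqrt n\ge L$, so that $\phi'(x_2)u'=0$. Then
$$
Aw=u-\beta+\mu_{12}(1-\phi'(x_2))z+r\delta.
$$
As $0\le\phi'\le1$, with $\phi'=1$ on $[0,\infty)$, we obtain in place of \eqref{eq-Aw}
$$
u-\beta-\mu_{12}|z|\le Aw\le u-\beta/2.
$$

We claim that Lemma~\ref{lem-key} holds with $\beta/2$ in place of $\beta$. Let $D=w\,Aw+\beta|w|/2$, and assume $D>0$. Inequality \eqref{eq-h} remains true, because $|\phi(x_2)|\le|x_2|$. If $w\ge0$, then $D\le wu$, and the argument for this case is unchanged. If $w<0$, then
$$
0<D\le|w|\,(3\beta/2+\mu_{12}|z|-u).
$$
This forces $s\le C(1+|z|)$, so $|w|\le h+s\le C(1+|x_2|)$ and $D\le C(1+|x_2|)(1+|z|)$. The claim follows.

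Finally, $w$ is Lipschitz, vanishes at $0$, and satisfies $\|x\|\le|w|+(1+r)|x_2|$. Together with the claim and \eqref{eq-x2gen}, this is all that Sections~\ref{sec-lyap} and~\ref{sec-exp} use.
\end{proof}

\section{Discussion}
\label{sec-disc}

The proof rests on two features of the model. The priority type evolves on its own and has a restoring drift. Also, the idle capacity is comparable to the positive part of a single quantity $s$, which differs from $-w$ by an amount controlled by the priority type. It never matters in which pool the idle servers are, and this is why the five regions of \cite{St} need not be distinguished.

The dependence on the spare capacity can be read off as well. In Section~\ref{sec-proof}, the constants $C_1$, $K$, $R$ and the constants $C$ in \eqref{eq-AF1} depend on $b$ only through an upper bound on it. So \eqref{eq-AF1} and Lemma~\ref{lem-FL} give, for the $N$-system,
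$$
\E\|\hat X^{(n)}(\infty)\|\le C/b\qquad\text{for all } n\ge1,\ 0<b\le1,
$$
with $C$ independent of both $n$ and $b$. In particular, this bound applies when the spare capacity is of smaller order than $\sqrt n$.

\begin{thebibliography}{9}

\bibitem{DG}
A.~B. Dieker and X.~Gao.
Positive recurrence of piecewise Ornstein-Uhlenbeck processes and common quadratic Lyapunov functions.
\emph{Ann. Appl. Probab.} 23 (2013), 1291--1317.

\bibitem{ES}
A.~Eryilmaz and R.~Srikant.
Asymptotically tight steady-state queue length bounds implied by drift conditions.
\emph{Queueing Systems} 72 (2012), 311--359.

\bibitem{GS}
D.~Gamarnik and A.~L. Stolyar.
Multiclass multiserver queueing system in the Halfin-Whitt heavy traffic regime: asymptotics of the stationary distribution.
\emph{Queueing Systems} 71 (2012), 25--51. arXiv:1105.0635.

\bibitem{Ha}
B.~Hajek.
Hitting-time and occupation-time bounds implied by drift analysis with applications.
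\emph{Adv. Appl. Probab.} 14 (1982), 502--525.

\bibitem{HW}
S.~Halfin and W.~Whitt.
Heavy-traffic limits for queues with many exponential servers.
\emph{Oper. Res.} 29 (1981), 567--588.

\bibitem{HAP}
H.~Hmedi, A.~Arapostathis and G.~Pang.
Uniform stability of some large-scale parallel server networks.
\emph{Queueing Systems} 102 (2022), 509--552. arXiv:1907.04793.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie.
Stability of Markovian processes III: Foster-Lyapunov criteria for continuous-time processes.
\emph{Adv. Appl. Probab.} 25 (1993), 518--548.

\bibitem{St}
A.~L. Stolyar.
Tightness of stationary distributions of a flexible-server system in the Halfin-Whitt asymptotic regime.
\emph{Stochastic Systems} 5 (2015), 239--267. arXiv:1403.4896.

\end{thebibliography}

\end{document}
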